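# Value sets of binary quadratic forms over global fields: equality, inclusion and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry and Koymans determined when two integral binary quadratic forms of non-square discriminant have the same value set. We solve this problem for all nondegenerate binary forms and lattices over the $S$-integers of any global field. Over the integers of a number field of degree $n$, at most $2^n$ classes of lattices share a value set, and this bound is attained for every $n$. The classification follows from an exact criterion for one value set to be contained in another. Over $\mathbb Z$ we decide inclusion for every pair of nondegenerate forms. We also show that $x/(\log x)^{1-o(1)}$ exceptional values up to $x$ may be allowed, and that the exponent $1$ is optimal.

## 1. Introduction

### 1.1 Previous results

The best result I know on this problem is the following.

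**Theorem (Fouvry–Koymans [FK, Theorem 1.2]).** *Let $F\in\mathbb Z[X,Y]$ be a primitive quadratic form of non-square discriminant. The forms with the same value set as $F$ make up one or two $\mathrm{GL}_2(\mathbb Z)$-classes. There are two exactly when one of these forms, $f$, has discriminant $d\equiv5\pmod 8$ with $h^+(d)=h^+(4d)$. The classes are then those of $f$ and $f(2X,Y)$.*

Earlier versions are due to Schering [Sch], to Delone and Watson [Wa] for definite forms, and to Li [Li] for indefinite forms. Using Stevenhagen's work [St], Fouvry and Koymans also show that the exceptional case occurs for at least half of the positive squarefree $d\equiv 5\pmod 8$.

In related directions, Voight [V] classified definite integral forms representing almost the same primes. Bureau and Morales [BM] showed that definite binary forms over $\mathbb F_q[t]$, $q$ odd, are determined by their values.

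I know of no later improvement of the theorem above, and of no classification over number fields. This account is from memory, as I could not search the literature.

### 1.2 Definitions

Let $k$ be a global field, $S$ a finite nonempty set of places containing the archimedean ones, and $R$ the ring of $S$-integers. A *prime* is a nonzero prime ideal $\mathfrak p$ of $R$. It is *dyadic* if $|\mathfrak p|:=\#(R/\mathfrak p)$ is even. A subscript $\mathfrak p$ denotes completion.

A *lattice* is a finitely generated projective $R$-module $L$ of rank 2 with a quadratic form $q:L\to k$ of nonzero discriminant. Binary forms are the free lattices, and for them isometry means $\mathrm{GL}_2(R)$-equivalence. We say that $L$ *embeds* in $M$ if it is isometric to a sublattice of $M$. A *value class* is the set of isometry classes of lattices with a given value set $q(L)$.

In a suitable basis of $kL$ we have $q=aX^2+bXY+cY^2$ with $a\ne0$. Then $q=aN(X+Y\theta)$, where $N$ is the norm of the algebra
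$$E=k[\theta],\qquad \theta^2-(b/a)\theta+c/a=0 .$$
Either $E$ is a separable quadratic field extension of $k$ ($L$ is *anisotropic*), or $E=k\times k$ ($L$ is *isotropic*). We regard $L$ as a subset of $E$. Write $z\mapsto\bar z$ for conjugation and $\mathcal O$ for the integral closure of $R$ in $E$. We attach to $L$:

- the fractional ideal $\mathfrak n(L)$ generated by $q(L)$;
- the order $\mathcal O_L=\{z\in E:zL\subseteq L\}=R+\mathfrak f(L)\mathcal O$, with conductor $\mathfrak f(L)\subseteq R$;
- the fractional ideal $\mathfrak s(L)=\mathfrak n(L)\mathfrak f(L)^2$;
- the group $U(L)=\{u\in\mathcal O_L:Nu=1\}$.

For $\mathfrak p$ inert in $E$, let $C_{\mathfrak p}$ be the norm-one subgroup of $(\mathcal O/\mathfrak p\mathcal O)^\times$. It is cyclic of order $|\mathfrak p|+1$.

A prime is **special** for $L$ if it is dyadic, is inert in $E$, and does not divide $\mathfrak f(L)$. A finite set $T$ of special primes is **admissible** for $L$ if the reduction map
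$$U(L)\longrightarrow\prod_{\mathfrak p\in T}C_{\mathfrak p}$$
is surjective. The empty set is admissible.

For any finite set $T$ of primes, a **$T$-sublattice** of $L$ is a sublattice $L'$ with $L/L'\cong\prod_{\mathfrak p\in T}R/\mathfrak p$.

### 1.3 New results

**Theorem 1 (equality).** *Every value class has a unique member $\Lambda$, its top, with the following property. For each set $T$ admissible for $\Lambda$, the $T$-sublattices of $\Lambda$ form a single isometry class $\Lambda_T$, and $T\mapsto\Lambda_T$ is a bijection from the admissible sets onto the value class.*

*The top is obtained from any member $L$, of conductor $\mathfrak f$, as follows. Let $T_L$ be the set of inert dyadic primes $\mathfrak p$ with $\operatorname{ord}_{\mathfrak p}\mathfrak f=1$ for which the norm-one units of $R+\mathfrak f\mathfrak p^{-1}\mathcal O$ surject onto $C_{\mathfrak p}$. Then*
$$\Lambda=\Bigl(R+\mathfrak f\prod_{\mathfrak p\in T_L}\mathfrak p^{-1}\,\mathcal O\Bigr)L .$$

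*In particular, if $R$ has $g<\infty$ dyadic primes, a value class has at most $2^g$ members. An isotropic lattice is always determined by its value set.*

For $R=\mathbb Z$ and a primitive form of discriminant $d$, the prime $2$ is special exactly when $d\equiv5\pmod8$. The set $\{2\}$ is then admissible exactly when $t^2-du^2=4$ has an odd solution. This is classically equivalent to $h^+(d)=h^+(4d)$. So the Fouvry–Koymans theorem is the anisotropic case of Theorem 1 with $R=\mathbb Z$.

**Theorem 2 (inclusion).** *Let $L,M$ be lattices. Assume either that $M$ is anisotropic, or that $L$ is isotropic and $R$ is a principal ideal domain. Put*
$$T=T(L,M)=\{\mathfrak p:\operatorname{ord}_{\mathfrak p}\mathfrak s(L)<\operatorname{ord}_{\mathfrak p}\mathfrak s(M)\}.$$
*Then $q(L)\subseteq q(M)$ if and only if every $T$-sublattice of $L$ embeds in $M$. When this holds, each $\mathfrak p\in T$ is special for $L$ and satisfies $\operatorname{ord}_{\mathfrak p}\mathfrak s(M)=\operatorname{ord}_{\mathfrak p}\mathfrak s(L)+2$.*

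**Corollary 3.** *Let $F,G\in\mathbb Z[X,Y]$ be quadratic forms with nonzero discriminants $d_F,d_G$. Assume that $d_G$ is not a square or that $d_F$ is a square. Then $F(\mathbb Z^2)\subseteq G(\mathbb Z^2)$ if and only if each of*
$$F(2X,Y),\qquad F(X,2Y),\qquad F(X+Y,X-Y)$$
*equals $G\circ\gamma$ for some integer matrix $\gamma$.*

The remaining case over $\mathbb Z$ has a different answer, given in Proposition 12.

**Theorem 4 (sizes of value classes).** *Let $k$ be a totally real number field of degree $n$, and $R$ its ring of integers.*

*(a) Let $\Lambda$ be the top of a totally definite value class, and let $w$ be the odd part of $\#U(\Lambda)$. The value class has exactly*
$$1+\#\{\mathfrak p\text{ dyadic}:|\mathfrak p|=w-1\}$$
*members. If $2$ splits completely in $k$, the value class of $X^2+XY+Y^2$ has exactly $n+1$ members.*

*(b) Suppose that $2$ splits completely in $k$. Consider the totally real quadratic extensions $E/k$ in which all dyadic primes are inert, ordered by the norm of the discriminant. For a set of these $E$ of lower density at least $1/2$, the value class of $(\mathcal O,N)$ has exactly $2^n$ members.*

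Totally real fields in which $2$ splits completely exist in every degree, by weak approximation on the coefficients of a polynomial. Hence the bound $2^n$ is optimal for every $n$. These counts refer to lattices; when $R$ is principal they are counts of forms.

**Theorem 5 (stability).** *(a) Let $F,G\in\mathbb Z[X,Y]$ be quadratic forms of nonzero discriminant with $F(\mathbb Z^2)\not\subseteq G(\mathbb Z^2)$. There is $\delta>0$ such that, for all large $x$,*
$$\#\{m\in F(\mathbb Z^2)\setminus G(\mathbb Z^2):|m|\le x\}\ge \frac{x}{(\log x)^{1-\delta}} .$$

*(b) For every $\varepsilon>0$ there are primitive positive definite forms whose value sets are different, but differ in only $O(x/(\log x)^{1-\varepsilon})$ integers up to $x$.*

So the Fouvry–Koymans classification already holds for value sets that agree up to $x/(\log x)^{1-o(1)}$ exceptions, and the exponent $1$ cannot be lowered.

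### 1.4 Examples

1. Over $\mathbb Z[\frac{1+\sqrt{17}}2]$, put $\pi_\pm=\frac{3\pm\sqrt{17}}2$. The value class of $X^2+XY+Y^2$ consists of this form and the two forms $\pi_\pm^2X^2+\pi_\pm XY+Y^2$. Neither of the last two embeds in the other, which cannot happen over $\mathbb Z$. The form $X^2+3Y^2$ is not in the class: it misses $11=\pi_+^2+\pi_+\pi_-+\pi_-^2$.

2. Over $\mathbb Z[\varphi]$, with $\varphi=\frac{1+\sqrt5}2$, the forms $X^2+\varphi XY+Y^2$ and $4X^2+2\varphi XY+Y^2$ have the same values. Here $w=5$.

3. Over $\mathbb Z$, let $F=3(X^2+XY+3Y^2)$ and $G=3X^2+2XY+4Y^2$. Then
$$F(2X,Y)=G(2X+Y,Y-X),\qquad F(X,2Y)=G(X,3Y),$$
$$F(X+Y,X-Y)=G(X+Y,Y-2X).$$
Thus $F(\mathbb Z^2)\subseteq G(\mathbb Z^2)$. Yet $F$ does not embed in $G$, since $d_F/d_G=9/4$, and each form is alone in its value class.

### 1.5 Credit for ideas

Testing a form on a prime value goes back to Schering. The use of units to permute the three sublattices of index 2 is in [FK]. The proof of Theorem 4(b) extends Stevenhagen's cubic-field argument.

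I could not consult Schering's memoir beyond the part quoted in [FK]. I therefore claim no priority for the special case $R=\mathbb Z$, $T=\varnothing$ of Theorem 2.

Standard class field theory and Chebotarev's theorem are used freely. Other cited results are stated where they are needed.

## 2. Preliminaries

**Isometries.** Let $\phi:E\to E'$ be a linear bijection of quadratic algebras as above that multiplies norms by a nonzero constant. Then $\phi(1)^{-1}\phi$ fixes $1$ and preserves norms. It also preserves traces, since $\operatorname{Tr}z=N(1+z)-1-Nz$. Hence it is an algebra isomorphism.

Quadratic orders are stable under conjugation, so the invariants of §1.2 do not depend on the choices made. Moreover, the isometries of $(E,aN)$ are exactly the maps
$$z\mapsto uz,\qquad z\mapsto u\bar z\qquad(Nu=1).\tag{1}$$

**Local structure.** Fix a prime $\mathfrak p$. Let $A=R_{\mathfrak p}$, with uniformizer $\pi$. The $A$-orders of $E_{\mathfrak p}$ are
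$$B_j=A+\pi^j\mathcal O_{\mathfrak p}\qquad(j\ge0).$$
Call $v\in L_{\mathfrak p}$ a *generator* if $\operatorname{ord}q(v)=\operatorname{ord}\mathfrak n(L)$. The generators form a nonempty open set. For each of them,
$$L_{\mathfrak p}=B_jv,\qquad j=\operatorname{ord}\mathfrak f(L).\tag{2}$$
Indeed, $v\notin\pi L_{\mathfrak p}$, so $L_{\mathfrak p}$ has a basis $v,\eta v$. Both $N\eta$ and $N(1+\eta)$ lie in $A$, so $\eta$ is integral. Thus $L_{\mathfrak p}=A[\eta]v$, and its multiplier ring is $A[\eta]$.

By (2), the discriminant ideal of $L$ is $\mathfrak n(L)^2\mathfrak f(L)^2$ times that of $\mathcal O$. Consequently, **an embedding between lattices with the same $\mathfrak n$ and $\mathfrak f$ is an isometry.**

**$T$-sublattices.** Choosing a $T$-sublattice amounts to choosing a line in $L/\mathfrak pL$ for each $\mathfrak p\in T$. Hence **$L$ is the union of its $T$-sublattices.**

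Suppose that $\mathfrak p$ is special. Then $L/\mathfrak pL$ is one-dimensional over the field $\mathcal O/\mathfrak p\mathcal O$. The local sublattices of index $\mathfrak p$ are $Av+\pi L_{\mathfrak p}=B_1v$, with $v$ a generator. So if $T$ consists of special primes, every $T$-sublattice $L'$ satisfies
$$\mathfrak n(L')=\mathfrak n(L),\qquad \mathfrak f(L')=\mathfrak f(L)\prod_{\mathfrak p\in T}\mathfrak p,\qquad \mathcal O_LL'=L.\tag{3}$$

In residue characteristic 2 we have $C_{\mathfrak p}\cap(R/\mathfrak p)^\times=\{x:x^2=1\}=\{1\}$. So $C_{\mathfrak p}$ acts simply transitively on the $|\mathfrak p|+1$ lines. Therefore **the group $\prod_{\mathfrak p\in T}C_{\mathfrak p}$, of odd order, acts simply transitively on the $T$-sublattices.**

**Lemma 6.** *Suppose that $q(L)\subseteq q(M)$. Then $q(L_{\mathfrak p})\subseteq q(M_{\mathfrak p})$ for all $\mathfrak p$. If moreover $M$ is anisotropic or $L$ is isotropic, then $kL$ and $kM$ are isometric.*

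*Proof.* The first claim holds because $L$ is dense in $L_{\mathfrak p}$ and $q(M_{\mathfrak p})$ is compact.

Choose a common nonzero value $a$, and write $kL\cong(E,aN)$ and $kM\cong(E',aN)$. Then $N(E_{\mathfrak p})\subseteq N(E'_{\mathfrak p})$ for all $\mathfrak p$. Norms at an inert prime have even valuation, so no prime is split in $E$ and inert in $E'$. If $E'$ is a field, Chebotarev's theorem now forces $E\cong E'$. In particular, if $E$ is split then $E'$ is split too. ∎

In this situation we divide both forms by $a$ and regard $L$ and $M$ as lattices in the same space $(E,N)$.

Let $\Sigma$ be a finite nonempty set of primes. For $x\in k^\times$ or $x\in E^\times$, write $\langle x\rangle$ for the prime-to-$\Sigma$ part of $xR$ or $x\mathcal O$ respectively.

**Lemma 7.** *Let $K$ be $k$ or a separable quadratic field extension of $k$. Every nonempty open subset of $\prod_{\mathfrak p\in\Sigma}K_{\mathfrak p}$ contains some $x\in K^\times$ such that $\langle x\rangle$ is a prime ideal of residue degree one over $k$.*

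*Proof.* By weak approximation, the open set contains some $z\in K^\times$. Choose a power $\mathfrak m$ of $\prod_{\mathfrak p\in\Sigma}\mathfrak p$ such that it also contains $uz$ whenever $u\equiv1\pmod{\mathfrak m}$ multiplicatively.

The primes in the ray class of $\langle z\rangle$ modulo $\mathfrak m$ have positive Dirichlet density. Those of residue degree two over $k$ have density zero. Hence some prime of degree one equals $u\langle z\rangle$ with $u\equiv1\pmod{\mathfrak m}$. Take $x=uz$. ∎

## 3. Two local lemmas

Let $L,M$ be lattices in $(E,N)$. Fix $\mathfrak p$, and write $s(L)=\operatorname{ord}_{\mathfrak p}\mathfrak s(L)$.

Dividing both local lattices by a generator of $M_{\mathfrak p}$ affects neither lemma below. In their proofs we may therefore assume that
$$M_{\mathfrak p}=B_m,\qquad s(M)=2m.$$

Let $z=x+\pi^my\in B_m$, with $x\in A$ and $y\in B_0$. If $\operatorname{ord}x\ge m$, then $z\in\pi^mB_0$ and $\operatorname{ord}Nz\ge2m$. Otherwise $i=\operatorname{ord}x<m$, and
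$$z\in\pi^iB_{m-i},\qquad Nz\in x^2(1+\pi^{m-i}A),\qquad\operatorname{ord}Nz=2i.\tag{4}$$

**Lemma 8.** *If $s(L)\ge s(M)$ and $M_{\mathfrak p}$ contains a generator $v$ of $L_{\mathfrak p}$, then $L_{\mathfrak p}\subseteq M_{\mathfrak p}$.*

*Proof.* Write $L_{\mathfrak p}=B_jv$. If $v\in\pi^mB_0$, then $B_jv\subseteq\pi^mB_0\subseteq B_m$.

Otherwise (4) applies to $v$, and the hypothesis reads $2i+2j\ge2m$. Hence $B_j\subseteq B_{m-i}$, and so $B_jv\subseteq\pi^iB_{m-i}\subseteq B_m$. ∎

**Lemma 9.** *If $N(L_{\mathfrak p})\subseteq N(M_{\mathfrak p})$ and $s(L)<s(M)$, then $\mathfrak p$ is special for $L$ and $s(M)=s(L)+2$.*

*Proof.* We use two consequences of (4).

- **(i)** $N(B_m)$ has no element of odd valuation less than $2m$.
- **(ii)** If $N(B_m)$ contains all elements of valuation $2i$, where $0\le i<m$, then $\mathfrak p$ is dyadic and $i=m-1$.

To see (ii), note that every unit must then be a square modulo $\pi^{m-i}$. So the order $(|\mathfrak p|-1)|\mathfrak p|^{m-i-1}$ of $(A/\pi^{m-i})^\times$ is odd.

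Write $L_{\mathfrak p}=B_jv$, and note that $\operatorname{ord}Nv\ge0$. This lattice contains $\pi^jvB_0$, and $N(\pi^jv)$ has valuation $s(L)<2m$. By (i), $s(L)=2i$ with $0\le i<m$.

If $\mathfrak p$ were split or ramified, $N(B_0)$ would contain an element of valuation 1. Then $N(L_{\mathfrak p})$ would contain one of valuation $2i+1<2m$, contradicting (i). So $\mathfrak p$ is inert, and $N(B_0^\times)=A^\times$. By (ii), $\mathfrak p$ is dyadic and $i=m-1$.

It remains to show that $j=0$. The extension is unramified, so $N(1+\pi B_0)=1+\pi A$. Every residue is a square, so $N(B_1^\times)=A^\times$. If $j\ge1$, then $i\ge1$ and $L_{\mathfrak p}\supseteq\pi^{j-1}vB_1$. Hence $N(L_{\mathfrak p})$ contains all elements of valuation $2(i-1)$, contradicting (ii). ∎

## 4. Inclusion of value sets

Let $L,M\subset(E,N)$. Choose a finite nonempty set $\Sigma$ of primes outside which $L_{\mathfrak p}=M_{\mathfrak p}=\mathcal O_{\mathfrak p}$. A *test vector* of $L$ is an element of $L$ that is a generator of $L_{\mathfrak p}$ for every $\mathfrak p\in\Sigma$.

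**Lemma 10.** *Suppose that $T(L,M)=\varnothing$. Let $v$ be a test vector of $L$, and let $w\in M$ satisfy $Nw=Nv$. If $\langle v\rangle$ equals $\langle w\rangle$ or $\langle\bar w\rangle$, then $L$ embeds in $M$. This last condition is automatic when $\langle Nv\rangle$ is a prime.*

*Proof.* Replacing $(M,w)$ by $(\bar M,\bar w)$ if necessary, assume that $\langle v\rangle=\langle w\rangle$. Then $u=w/v$ has norm 1 and is a unit outside $\Sigma$. So $uL_{\mathfrak p}=M_{\mathfrak p}$ for $\mathfrak p\notin\Sigma$.

For $\mathfrak p\in\Sigma$, the vector $w=uv$ is a generator of $uL_{\mathfrak p}$ that lies in $M_{\mathfrak p}$. Lemma 8 gives $uL_{\mathfrak p}\subseteq M_{\mathfrak p}$. Hence $uL\subseteq M$.

Finally, $\langle v\rangle$ and $\langle w\rangle$ are integral ideals of $\mathcal O$ with the same norm. If that norm is prime, they are equal or conjugate. ∎

**Proof of Theorem 2.** The condition is sufficient because $L$ is the union of its $T$-sublattices.

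Conversely, suppose that $q(L)\subseteq q(M)$. By Lemma 6 we may assume that $L,M\subset(E,N)$, and the inclusion holds locally. Lemma 9 gives the assertions about the primes of $T$.

Let $L'$ be a $T$-sublattice of $L$. By (3), $T(L',M)=\varnothing$. Also $N(L')\subseteq N(M)$. Choose $\Sigma$ for the pair $L',M$. By Lemma 10, it suffices to find a test vector $v$ of $L'$ with $\langle Nv\rangle$ prime.

If $E$ is a field, apply Lemma 7 to the product over $\Sigma$ of the sets of generators. The resulting $v$ is integral outside $\Sigma$, so it lies in $L'$ and is as required.

Otherwise $E=k\times k$ and $R$ is principal. Let $v_2$ generate the second projection of $L'$, so that $\langle v_2\rangle=R$. By (2), the second coordinate of any generator of $L'_{\mathfrak p}$ is $v_2$ times a unit. After scaling by that unit, we see that $L'_{\mathfrak p}$ has a generator with second coordinate $v_2$. Lemma 7 for $K=k$ now gives $v_1$ such that $\langle v_1\rangle$ is prime and $(v_1,v_2)$ is a test vector. ∎

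**Proof of Corollary 3.** The three forms are the restrictions of $F$ to the three sublattices of index 2. These cover $\mathbb Z^2$, which proves sufficiency. If the inclusion holds, Theorem 2 gives $T=\varnothing$ or $T=\{2\}$. In either case all three sublattices embed in $G$. ∎

## 5. Equality of value sets

**Lemma 11.** *Let $T$ be a finite set of primes special for a lattice $\Lambda$, and let $M$ be a $T$-sublattice. Then $q(M)=q(\Lambda)$ if and only if $T$ is admissible. In that case all $T$-sublattices are isometric.*

*Proof.* We may assume that $T\neq\varnothing$, so $E$ is a field. The number of $U(\Lambda)$-orbits on the $T$-sublattices is the index of the image of $U(\Lambda)$ in $\prod_{\mathfrak p\in T}C_{\mathfrak p}$. This number is odd, and it equals 1 exactly when $T$ is admissible.

If there is one orbit, the $T$-sublattices are all isometric. They cover $\Lambda$, so $q(M)=q(\Lambda)$.

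Conversely, suppose that $q(M)=q(\Lambda)$. By (3), $T(\Lambda,M)=T$. By Theorem 2, every $T$-sublattice embeds in $M$, and by (3) it is then isometric to $M$. By (1), it has one of the two shapes $uM$ or $u\bar M$, with $Nu=1$.

Two $T$-sublattices $M',M''$ of the same shape satisfy $M''=uM'$ for some $u$ of norm 1. Multiplying by $\mathcal O_\Lambda$ and using (3) gives $\Lambda=u\Lambda$, so $u\in U(\Lambda)$. Thus there are at most two orbits. Their number is odd, so there is exactly one. ∎

**Proof of Theorem 1.** By Lemma 6, all members of a value class $\mathcal V$ can be placed in one space $(E,N)$. They all have the same ideal $\mathfrak n$.

*The anisotropic case.* Choose $\Lambda\in\mathcal V$ with $\mathfrak f(\Lambda)$ maximal under inclusion. Let $M\in\mathcal V$, and put $T=T(\Lambda,M)$ and $T'=T(M,\Lambda)$. By Theorem 2, both sets consist of inert dyadic primes. The exponents of $(\mathfrak f(\Lambda),\mathfrak f(M))$ are $(0,1)$ on $T$, are $(1,0)$ on $T'$, and are equal elsewhere.

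We claim that $T'=\varnothing$. Put $\Lambda'=\mathcal O_M\Lambda$. It agrees with $\Lambda$ outside $T'$, and
$$\mathfrak f(\Lambda')=\mathfrak f(\Lambda)\prod_{\mathfrak p\in T'}\mathfrak p^{-1}.$$
Each $T$-sublattice of $\Lambda'$ equals $\mathcal O_ML'$, where $L'$ is the $T$-sublattice of $\Lambda$ with the same completions at $T$. Here we use that, for $\mathfrak p\in T$, the order $(\mathcal O_M)_{\mathfrak p}=B_1$ preserves $L'_{\mathfrak p}$.

Theorem 2 gives an isometry $\sigma$ of $E$ with $\sigma L'\subseteq M$. By (1),
$$\sigma(\mathcal O_ML')=\mathcal O_M\,\sigma(L')\subseteq M .$$
So every $T$-sublattice of $\Lambda'$ embeds in $M$, and
$$N(\Lambda')\subseteq N(M)=N(\Lambda)\subseteq N(\Lambda').$$
Thus $\Lambda'\in\mathcal V$. The maximality of $\mathfrak f(\Lambda)$ proves the claim.

Now each $T$-sublattice of $\Lambda$ embeds in $M$ and has the same $\mathfrak n$ and $\mathfrak f$ as $M$. It is therefore isometric to $M$. By Lemma 11, $T$ is admissible and $M\cong\Lambda_T$.

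Conversely, Lemma 11 shows that each admissible $T$ gives exactly one member of $\mathcal V$. Different sets $T$ give different conductors. The top is unique because it is the only member whose conductor divides all the others.

To obtain the formula for the top, let $L$ be a $T$-sublattice of $\Lambda$ with $T$ admissible. Let $\mathfrak p$ be an inert dyadic prime dividing $\mathfrak f=\mathfrak f(L)$ exactly once. By (2), $L$ is a $\{\mathfrak p\}$-sublattice of
$$L^{\mathfrak p}=(R+\mathfrak f\mathfrak p^{-1}\mathcal O)L,$$
and $\mathfrak p$ is special for $L^{\mathfrak p}$. By Lemma 11, $\mathfrak p\in T_L$ if and only if $L^{\mathfrak p}\in\mathcal V$.

If $\mathfrak p\in T$, then $L\subseteq L^{\mathfrak p}\subseteq\Lambda$, so $L^{\mathfrak p}\in\mathcal V$. If $\mathfrak p\notin T$, then $\mathfrak f(\Lambda)\nmid\mathfrak f(L^{\mathfrak p})$, so $L^{\mathfrak p}\notin\mathcal V$. Hence $T_L=T$, and the formula follows from (3).

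*The isotropic case.* There are no special primes, so we must show that any $L,M\in\mathcal V$ are isometric. Lemma 9, applied in both directions, gives $\mathfrak s(L)=\mathfrak s(M)$. Hence $\mathfrak f(L)=\mathfrak f(M)$, and it suffices to embed either lattice in the other.

Choose $\Sigma$ as in §4. Applying Lemma 7 to each coordinate gives a test vector $v=(v_1,v_2)$ of $L$ with $\langle v_1\rangle$ and $\langle v_2\rangle$ prime. Choose $w=(w_1,w_2)\in M$ with $w_1w_2=v_1v_2$. Since $\mathfrak n(L)=\mathfrak n(M)$, this is a test vector of $M$.

If $\langle w_1\rangle$ and $\langle w_2\rangle$ are both prime, then $\langle v\rangle$ equals $\langle w\rangle$ or $\langle\bar w\rangle$. Lemma 10 then embeds $L$ in $M$.

Otherwise one of them is trivial, say $\langle w_2\rangle=R$. By Lemma 7 there is $w_1'$ such that $\langle w_1'\rangle$ is prime and $w_1'$ is as close as we wish to $w_1$ at $\Sigma$. Then $w'=(w_1',w_2)$ is a test vector of $M$ with $\langle Nw'\rangle$ prime. Since $Nw'\in N(L)$, Lemma 10 embeds $M$ in $L$. ∎

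## 6. Proof of Theorem 4

### Part (a)

Here $E$ is totally imaginary. Every element of $U(\Lambda)$ is an algebraic integer all of whose conjugates have absolute value 1. So $U(\Lambda)$ is a finite cyclic group.

Let $\mathfrak p$ be special. The odd part of $U(\Lambda)$ injects into $C_{\mathfrak p}$, and the 2-part maps trivially. Hence $w$ divides $|\mathfrak p|+1$, and for nonempty $T$ the image of $U(\Lambda)$ in $\prod_{\mathfrak p\in T}C_{\mathfrak p}$ has order $w$. So a nonempty $T$ is admissible exactly when $T=\{\mathfrak p\}$ with $|\mathfrak p|+1=w$.

Moreover, every dyadic $\mathfrak p$ with $|\mathfrak p|+1=w$ is special. To see this, take $\zeta\in U(\Lambda)$ of order $w$. Since $w$ is odd and $w\nmid|\mathfrak p|-1$, the characteristic polynomial of $\zeta$ is irreducible modulo $\mathfrak p$. So $\mathfrak p$ is inert and $R_{\mathfrak p}[\zeta]=\mathcal O_{\mathfrak p}$. The formula now follows from Theorem 1.

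If $2$ splits completely, then $X^2+X+1$ is irreducible modulo each of the $n$ dyadic primes. All of them are therefore special for $X^2+XY+Y^2$, and this form is its own top. We have $3\mid w$ and $w\mid 2+1$, so the class has $n+1$ members. ∎

### Part (b)

We use the theorem of Datskovsky and Wright [DW], in the formulation of [BSW, Theorem 2].

> Let $m\in\{2,3\}$. For each place $v$ of a number field $k$, let $\mathcal A_v$ be a nonempty set of isomorphism classes of étale $k_v$-algebras of degree $m$, containing all of them for almost all $v$. For finite $v$ put
> $$\mu_v=(1-|v|^{-1})\sum_{\Omega\in\mathcal A_v}\frac1{\#\mathrm{Aut}(\Omega)\,|\mathfrak d_\Omega|},$$
> where $|\cdot|$ is the absolute norm and $\mathfrak d$ the discriminant. For infinite $v$ put $\mu_v=\sum_{\Omega\in\mathcal A_v}1/\#\mathrm{Aut}(\Omega)$. Count, with weight $1/\#\mathrm{Aut}(K/k)$, the isomorphism classes of degree $m$ extensions $K/k$ with Galois closure group $S_m$, with $|\mathfrak d_{K/k}|\le X$, and with $K\otimes k_v\in\mathcal A_v$ for all $v$. This count is asymptotic to $\frac\kappa2X\prod_v\mu_v$, where $\kappa=\operatorname{Res}_{s=1}\zeta_k(s)$. The product converges absolutely.

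Let $\Pi$ be the product of the unrestricted quadratic factors $\mu_v$ over the non-dyadic finite places. In our family of fields $E$, each real place contributes $1/2$ and each dyadic place contributes $1/4$. Each field has weight $1/2$. So the number of fields in the family with $|\mathfrak d_{E/k}|\le X$ is
$$(1+o(1))\,8^{-n}\kappa\Pi X.\tag{5}$$

Call $E$ *bad* if the map $\mathcal O^\times\to(\mathcal O/2\mathcal O)^\times\cong(\mathbb F_4^\times)^n$ is not surjective. Conjugation acts on the target by inversion, so $\bar u/u\equiv u\pmod 2$ for every unit $u$. Thus, if $E$ is not bad, the norm-one units also surject. All $2^n$ sets of dyadic primes are then admissible for $\mathcal O$, which is its own top. It remains to bound the number of bad $E$.

Let $E$ be bad. The cokernel of the unit map is a nontrivial 3-subgroup of the ray class group of $E$ modulo $2\mathcal O$, and conjugation inverts it. The Sylow 3-subgroup of the ray class group is the direct sum of its $+1$ and $-1$ eigenspaces under conjugation. So the ray class group has a quotient of order 3 on which conjugation acts by inversion.

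Class field theory gives a totally real $S_3$-extension $H/k$ containing $E$, with $H/E$ of conductor $\prod_{\mathfrak p\in T}\mathfrak p\mathcal O$ for some set $T$ of dyadic primes. Let $K/k$ be a cubic subextension. It determines $E$, and it has the following properties.

- It is totally real, so each real place contributes $1/6$.
- At $\mathfrak p\in T$ its completion is $\mathbb Q_2(\sqrt[3]2)$, the unique totally ramified cubic extension of $\mathbb Q_2$. This contributes $\frac12\cdot\frac14=\frac18$.
- At a dyadic $\mathfrak p\notin T$ its completion is $\mathbb Q_2\times\mathbb Q_2(\sqrt5)$. This contributes $\frac14$.
- It is not totally ramified at any non-dyadic prime.
- By the conductor–discriminant formula, $|\mathfrak d_{K/k}|=4^{\#T}|\mathfrak d_{E/k}|$.

At a non-dyadic prime, the cubic algebras that are not totally ramified have the same total mass as all the quadratic algebras. Indeed, the split algebra and the unramified cubic field give $\frac16+\frac13=\frac12$, the mass of the split quadratic algebra. The others are $k_v\times\Omega$ with $\Omega$ a quadratic field, and these have the same mass as $\Omega$.

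Impose this last local condition at the primes of norm at most $Y$. Let $X\to\infty$ and then $Y\to\infty$. The number of bad $E$ with $|\mathfrak d_{E/k}|\le X$ is at most
$$(1+o(1))\,\frac{\kappa\Pi X}{2\cdot 6^{n}}\sum_T4^{\#T}\Bigl(\frac18\Bigr)^{\#T}\Bigl(\frac14\Bigr)^{n-\#T}=\Bigl(\frac12+o(1)\Bigr)8^{-n}\kappa\Pi X .$$
Comparison with (5) completes the proof. ∎

## 7. Proof of Theorem 5

### Part (a)

Let $L,M$ be the lattices of $F,G$. There is a set $P$ of primes, of natural density $\delta_0>0$, such that each $p\in P$ is prime to $d_G$, splits in both quadratic algebras, and satisfies
$$p=N\alpha=N\beta\qquad\text{for some }\alpha\in\mathcal O_L,\ \beta\in\mathcal O_M .$$
Indeed, for an order of conductor $f$ in a quadratic field, it suffices that $p$ split completely in the narrow ray class field modulo $f$. For an order of conductor $f$ in $\mathbb Q\times\mathbb Q$, it suffices that $p\equiv1\pmod f$, since we can use $(p,1)$. So we may take for $P$ almost all primes that split completely in one fixed number field.

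Let $m\in F(\mathbb Z^2)\setminus G(\mathbb Z^2)$ and $p\in P$. Multiplication by $\alpha$ shows that $pm\in F(\mathbb Z^2)$.

Suppose that $pm=q(w)$ with $w\in M$. By (2), $M_p=(\mathbb Z_p\times\mathbb Z_p)v$ with $q(v)$ a unit. So one of the two coordinates of $w/v$ is divisible by $p$. The coordinates of $\beta$ have valuations $0$ and $1$ in some order. After replacing $\beta$ by $\bar\beta$ if necessary, we get $w/\beta\in M_p$. At every other prime, $\beta^{-1}=\bar\beta/p$ preserves the completion of $M$. Hence $w/\beta\in M$ and $q(w/\beta)=m$, a contradiction.

So $F(\mathbb Z^2)\setminus G(\mathbb Z^2)$ is a nonempty set of nonzero integers that is stable under multiplication by $P$. By Wirsing's theorem [Wi], the number of positive integers up to $x$ composed of primes from a set of natural density $\delta_0>0$ is $x(\log x)^{\delta_0-1+o(1)}$. Any $\delta\in(0,\delta_0)$ therefore works. ∎

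### Part (b)

Fix $Y>\max(7,2/\varepsilon)$. Choose a prime $\ell\equiv3\pmod4$ with $\ell\equiv2\pmod p$ for every odd prime $p\le Y$. The group $C$ of squares in $\mathbb F_\ell^\times$ has order $h=(\ell-1)/2$, which has no prime factor up to $Y$.

Let $\mathcal O=\mathbb Z[\frac{1+\sqrt{-7}}2]$, a principal ideal domain with units $\pm1$. Since $\ell\equiv2\pmod7$, the prime $\ell$ splits. Write $z\mapsto(z_1,z_2)$ for the map $\mathcal O\to\mathcal O/\ell\mathcal O\cong\mathbb F_\ell^2$; conjugation swaps the coordinates. Put
$$L=\{z:z_2=z_1\},\qquad M=\{z:z_2=4z_1\}.$$
Their norm forms are primitive and positive definite. We have $1\in N(L)\setminus N(M)$, so the value sets differ.

For $z$ prime to $\ell$, put $\rho(z)=z_2/z_1$ and $\psi(z)=\rho(z)^2$. Then $\psi$ induces a surjection from the ray class group modulo $\ell$ onto $C$.

Let $m$ lie in exactly one of the two value sets, and write $m=Nz$ with $z\in L\cup M$. If $\ell\mid m$, then $z\in\ell\mathcal O\subseteq L\cap M$, which is impossible. So $\rho(z)\in\{1,4\}\subseteq C$.

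Factor $z=\pm\prod\varpi_i$ into prime elements. Let $H\le C$ be generated by the elements that occur at least $h$ times among the $\psi(\varpi_i)$. Replacing one factor $\varpi_i$ by its conjugate preserves the norm and multiplies $\rho(z)$ by $\psi(\varpi_i)^{-1}$. So every element of $\rho(z)H$ equals $\rho(z')$ for some $z'\in\mathcal O$ of norm $m$. Since $1$ and $4$ cannot both occur, $H\ne C$. Also, at most $h^2$ of the factors have $\psi(\varpi_i)\notin H$.

For a proper subgroup $H$ of $C$, let $P_H$ be the set of primes $p=N\varpi\neq\ell$ with $\psi(\varpi)\in H$. Since $[C:H]>Y$, Chebotarev's theorem gives
$$\sum_{p\le x,\ p\in P_H}\frac1p\le\frac1Y\log\log x+O(1).$$
Define a multiplicative function $g_H$ by $g_H(p)=1/Y$ for primes $p\notin P_H$, and $g_H=1$ on all other prime powers. By the previous paragraph, each $m$ in the symmetric difference satisfies $g_H(m)\ge Y^{-h^2}$ for some proper $H$.

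For multiplicative $g$ with $0\le g\le1$, one has [HT, Theorem 01]
$$\sum_{m\le x}g(m)\ll\frac x{\log x}\exp\Bigl(\sum_{p\le x}\frac{g(p)}p\Bigr).$$
For $g=g_H$, the right side is $O(x(\log x)^{-1+2/Y})$. Summing over the finitely many $H$ proves the claim. ∎

## 8. The remaining inclusion problem over $\mathbb Z$

It remains to treat the case where $d_G$ is a nonzero square and $d_F$ is not a square. An inclusion forces the content of $G$ to divide that of $F$, so we may assume that $G$ is primitive. Up to equivalence, $G=X(aX+nY)$ with $n\ge1$ and $\gcd(a,n)=1$. Then
$$G(\mathbb Z^2)=\{uv:\ u,v\in\mathbb Z,\ v\equiv au \pmod n\}.$$

**Proposition 12.** *Let $G$ be as above. Let $F=cF_0$, where $c$ is a positive integer and $F_0$ is primitive of non-square discriminant. Then $F(\mathbb Z^2)\subseteq G(\mathbb Z^2)$ if and only if both of the following finite conditions hold.*

1. *Every value of $F$ is congruent modulo $n^2$ to a value of $G$.*
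2. *For every value $r$ of $F_0$ modulo $n$ with $\gcd(r,n)=1$, there is a factorization $c=c_1c_2$ in $\mathbb Z$ such that $c_2r\equiv ac_1$ or $c_2\equiv ac_1r\pmod n$.*

*Proof.* Suppose that the inclusion holds. Condition 1 is clear.

For condition 2, apply Lemma 7 to the lattice of $F_0$, with $\Sigma$ sufficiently large. At the primes dividing $n$, approximate a vector with value $r$ modulo $n$. At the other primes of $\Sigma$, approximate generators. This gives a value $m\equiv r\pmod n$ of $F_0$ with $|m|$ prime. Write $cm=uv$ with $v\equiv au\pmod n$. Then $(u,v)$ is $(c_1,c_2m)$ or $(c_1m,c_2)$ with $c_1c_2=c$, as required.

Conversely, assume both conditions. Let $p^e\,\|\,n$, and let $y$ be a value of $F$ with $\operatorname{ord}_py<2e$. By condition 1, $y\equiv u(au+nw)\pmod{p^{2e}}$ for some integers $u,w$. Necessarily $i=\operatorname{ord}_pu<e$, and so
$$\operatorname{ord}_py=2i,\qquad y/p^{2i}\equiv a\cdot(\text{unit})^2\pmod{p^{e-i}}.\tag{6}$$

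Let $m\ne0$ be a value of $F_0$. Fix a value $r_0$ of $F_0$ prime to $n$. For each $p^e\,\|\,n$ put
$$\alpha_p=\min\bigl(e,\tfrac12\operatorname{ord}_pc\bigr),\qquad\beta_p=\min\bigl(e,\tfrac12\operatorname{ord}_p(cm)\bigr).$$
These are integers, by (6) applied to $cr_0$ and $cm$. Put $t=\prod_{p\mid n}p^{\beta_p-\alpha_p}$. Then $m'=m/t^2$ is an integer.

Whenever $\beta_p<e$, (6) shows that $m'/r_0$ is the square of a unit modulo $p^{e-\beta_p}$. By the Chinese remainder theorem, there is $s$ prime to $n$ such that $r=r_0s^2$ satisfies $r\equiv m'\pmod{p^{e-\beta_p}}$ for all $p\mid n$. This $r$ is a value of $F_0$, so condition 2 provides $c_1$ and $c_2$.

Modulo $p^e$, the integers $c_1$ and $c_2$ differ by a unit factor. So either both are divisible by $p^e$, or they have the same valuation. In both cases $p^{\alpha_p}$ divides each of them. Hence $tc_im'\equiv tc_ir\pmod n$ for $i=1,2$.

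It follows that one of the pairs $(u,v)=(tc_1,tc_2m')$ and $(u,v)=(tc_1m',tc_2)$ satisfies $v\equiv au\pmod n$. Both have $uv=cm$, so $cm\in G(\mathbb Z^2)$. ∎

Corollary 3 and Proposition 12 together decide inclusion for every pair of integral binary quadratic forms of nonzero discriminant. Over general $R$, I do not treat inclusion into an isotropic lattice beyond the case in Theorem 2. Theorem 1 has no such restriction.
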